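\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{Multiscaling in Finite Collision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study inelastic collisions among $N$ particles on a complete graph and
find the decay rates of the velocity moments of all positive orders for
large $N$. Below third order, ordinary scaling is broken by a correction
of order $N^{-1/2}$, which we obtain in closed form. The transition at
third order is rounded over a window of width $N^{-1/4}$ by an explicit
crossover function. Above it, the multiscaling exponents of the infinite
system are recovered. The velocity distribution keeps its scaling form at
all late times, while the energy is driven by a L\'evy process of index $3/2$.
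\end{abstract}
\maketitle

Kinetic equations describe infinitely many particles, whereas experiments
and simulations involve finitely many. Near equilibrium the difference is
usually a weak Gaussian noise. Far from equilibrium it can be much larger,
because rare events may control averages. Few models are simple enough for
such effects to be computed exactly.

Here we compute them for a standard example of multiscaling, inelastic
collisions on a complete graph. We determine the spectrum of decay rates
for a large finite system, and we find that multiscaling extends to the low
order moments that scale normally in the infinite system. The leading
corrections are fractional powers of the number of particles, so an
expansion in $1/N$ cannot produce them.

The system consists of $N$ particles with scalar velocities. Each pair
collides at rate $1/N$ according to
\begin{equation}
\label{rule}
\begin{pmatrix}v_i\\ v_j\end{pmatrix}\to
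\begin{pmatrix}\gamma&\bg\\ \bg&\gamma\end{pmatrix}
\begin{pmatrix}v_i\\ v_j\end{pmatrix},
\qquad 0<\gamma<1,\quad \bg=1-\gamma .
\end{equation}
We set the conserved momentum $\sum_i v_i$ to zero. Otherwise the initial
state is an arbitrary nonzero vector. For real $p>0$, the absolute moments
and their decay rates are
\begin{equation}
\label{def}
M_p(t)=\frac1N\sum_i\av{|v_i(t)|^p},\qquad
\lambda_N(p)=-\lim_{t\to\infty}\frac{\ln M_p(t)}{t}.
\end{equation}
The limit exists and does not depend on the initial state. Indeed,
$v(t)=A(t)v(0)$, where $A(t)$ is a product of independent collision
matrices acting on the zero momentum subspace. The permutations of $v(0)$
span this subspace and have the same moments. Hence $M_p(t)$ is within time
independent factors of $\av{\|A(t)\|^p}$, which is submultiplicative in $t$.

Ben-Naim and Krapivsky \cite{bk} studied this process for $N=\infty$. They
showed that the integer moments decay with the rates $a_n$, where
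\begin{equation}
\label{ap}
a_p=1-\gamma^p-\bg^p .
\end{equation}
Baldassarri, Marconi and Puglisi \cite{bmp} then found the scaling solution
and its Fourier transform,
\begin{equation}
\label{scal}
P_*(x)=\frac{2}{\pi(1+x^2)^2},\qquad \phi(k)=(1+|k|)\,e^{-|k|}.
\end{equation}
The algebraic tail confines multiscaling to orders above three, and similar
thresholds exist in higher dimensions \cite{bk2,eb}. Convergence to
(\ref{scal}) is well established for the kinetic equation
\cite{bc,bl,abclt}. Much less is known for finite $N$. The closest work is
by Costantini, Marconi and Puglisi \cite{cmp}, who computed pair
correlations to first order in $1/N$ and found that the relative energy
fluctuations grow exponentially with time. The process is also studied as
randomized gossip \cite{boyd} and as repeated averaging \cite{al,cdsz}.
There the rate $\lambda_N(2)=a_2$ is known exactly, and so is the $L^1$
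cutoff at times of order $\ln N$ for $\gamma=1/2$ \cite{cdsz}.

Our main result covers all orders. Let
\begin{equation}
\label{theta}
\theta(p)=\frac{p\,a_2}{2}-a_p,\qquad
s=\theta'(3)=\gamma\bg+\gamma^3\ln\gamma+\bg^3\ln\bg .
\end{equation}
The function $\theta$ is strictly convex and vanishes at $p=2$ and $p=3$,
so $s>0$. We prove that, as $N\to\infty$,
\begin{align}
\label{low}
&\lambda_N(p)=\frac{p\,a_2}{2}-\frac{\Psi(p)+o(1)}{N^{1/2}},
&& 0<p<3,\\
\label{mid}
&\lambda_N(p)=\frac{p\,a_2}{2}-\frac{\Lambda(\xi)+o(1)}{N^{1/4}},
&& p=3+\xi N^{-1/4},\\
\label{high}
&\frac cN\le a_p-\lambda_N(p)\le \frac{C}{N^{\min(1,\,p/2-1)}},
&& p>3,
\end{align}
with
\begin{equation}
\label{PsiLam}
\Psi(p)=\frac{8\sqrt2\,s}{3\pi}\,
\frac{\Gamma\big(\frac{3-p}2\big)}{\Gamma\big(-\frac p2\big)},\qquad
\Lambda(\xi)=\frac s2\left[\xi+\sqrt{\xi^2+8(2/\pi)^{3/2}}\right].
\end{equation}
The multiscaling exponents are $\lambda_N(p)/a_2$. Throughout, $c$ and $C$
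denote positive constants that may depend on $\gamma$ and on fixed
parameters such as $p$ or $\xi$, but not on $N$, the time, or the state.

To derive these results we remove the mean cooling by setting
$u=e^{a_2t/2}v$. We write $|u|$ for the Euclidean norm,
$m=\max_i|u_i|$, and $U_p=\sum_i|u_i|^p$. The empirical distribution of the
$N$ numbers $\sqrt N u_i/|u|$ is denoted by $\mu_u$. It has zero mean and
unit variance. Averages obey $\frac{d}{dt}\av f=\av{\cL f}$, with
\begin{equation}
\label{gen}
\cL f(u)=\frac1{2N}\sum_{i,j}\big[f(u^{ij})-f(u)\big]
+\gamma\bg\,u\cdot\nabla f(u).
\end{equation}
Here $u^{ij}$ is the state after a collision of $i$ and $j$, and
$u^{ii}=u$. The dynamics commutes with dilations of $u$.

All interaction terms will take the form
\begin{equation}
\label{B}
B[G](u)=\frac1{2N}\sum_{i,j}
\big[G(u_i,u_j)-G(u_i,0)-G(0,u_j)+G(0,0)\big].
\end{equation}
Terms linear in $u_i$ or in $u_j$ sum to zero. The summand may therefore be
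replaced by $\tilde G(u_i,u_j)$, where
\begin{equation}
\label{Gt}
\tilde G(x,y)=\int_0^x\!da\int_0^y\!db\,
\big[G_{12}(a,b)-G_{12}(a,0)-G_{12}(0,b)+G_{12}(0,0)\big]
\end{equation}
and subscripts denote partial derivatives. If $G_{12}$ has Lipschitz
constant $\ell$ on the domain of integration, the integrand is at most
$2\ell\min(|a|,|b|)$ in modulus. Using $U_1\le\sqrt N|u|$, we get
\begin{equation}
\label{lip}
|\tilde G(x,y)|\le\ell\,|xy|\min(|x|,|y|),\qquad
|B[G]|\le \ell N^{-1/2}|u|^3 ,
\end{equation}
the second bound holding when one $\ell$ serves for all pairs.

We begin with the power sums. Equation (\ref{gen}) gives
\begin{equation}
\label{Up}
\cL U_p=\theta(p)U_p+B_p,\qquad
B_p\equiv B\big[2|\gamma x+\bg y|^p\big]=N^{1-p/2}|u|^pJ_p(\mu_u).
\end{equation}
Here $J_p(\mu)$ is the average of $|\gamma x+\bg y|^p-|\gamma x|^p-|\bg y|^p$
over independent $x$ and $y$ with law $\mu$. For $p=2$ we recover
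$\cL|u|^2=0$. For $p=4$ the equations close, since
$2\cL U_4=\cL|u|^4=a_2^2\,(U_4+3|u|^4/N)$. This gives
$\lambda_N(4)=a_4-3a_2^2/N$, a correction of the conventional size.

For general $p>3$ the equations do not close, but two inequalities suffice:
\begin{equation}
\label{Bp}
cN^{-1}U_p\le B_p\le C\delta_N|u|^p,\qquad
\delta_N=N^{-\min(1,\,p/2-1)}.
\end{equation}
The first bound in (\ref{lip}), with $\ell=C\max(|x|,|y|)^{p-3}$, gives
$B_p\le CN^{-1}U_{p-2}|u|^2$. H\"older's inequality then gives the upper
bound. The lower bound is a quantitative form of a known convexity
inequality \cite{ck}. Let $f(x)=|x|^p$, and let $X=\gamma u_i$ and
$Y=\bg u_j$ with $i,j$ independent and uniform. The function
$\Phi(a)=\av{f(a+Y)}-f(a)$ satisfies
\[
\Phi''(a)=\av{f''(a+Y)-f''(a)-f'''(a)Y}.
\]
The quantity being averaged is nonnegative because $f''$ is strictly convex.
By homogeneity and compactness, it exceeds $c\,m^{p-2}$ when $|a|\le m$ and
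$|Y|=\bg m$. The latter event has probability at least $1/N$. Since
$\av X=0$, we obtain
$B_p=N[\av{\Phi(X)}-\Phi(0)]\ge c\,m^{p-2}\av{X^2}\ge cU_p/N$.

The lower bound in (\ref{high}) follows at once from (\ref{Up}) and
(\ref{Bp}). For the upper bound, note that a collision reduces $|u|^2$ by
$a_2(u_i-u_j)^2$. We expand $|u|^p$ to second order in this change. The
first order term cancels the drift in (\ref{gen}), and Young's inequality gives
\[
\cL|u|^p\le C|u|^{p-4}U_4\le C|u|^{p-2}m^2
\le\tfrac12\theta(p)|u|^p+CU_p .
\]
Take $\eta=2C\delta_N/\theta(p)$, with the constant $C$ of (\ref{Bp}). Then
$h=U_p+\eta|u|^p$ satisfies $\cL h\le[\theta(p)+C\delta_N]\,h$. This
proves (\ref{high}).

At lower orders the source term $B_p$ is no longer a small perturbation, and
we need its value. For $2<p<4$ we use
\[
|x|^p=K_p\int_0^\infty\frac{dk}{k^{p+1}}
\left(\cos kx-1+\tfrac12k^2x^2\right),\qquad
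K_p=-\frac2\pi\,\Gamma(p+1)\sin\frac{\pi p}2 .
\]
In terms of the Fourier transform $\hat\mu$, this gives
\begin{equation}
\label{Jp}
J_p(\mu)=K_p\int_0^\infty\frac{dk}{k^{p+1}}\,
\mathrm{Re}\big\{[1-\hat\mu(\gamma k)][1-\hat\mu(\bg k)]\big\}.
\end{equation}
For laws with zero mean and unit variance,
$|1-\hat\mu(k)|\le\min(2,k^2/2)$. Hence $J_p(\mu)$ is bounded, locally
uniformly in $p$, and it is jointly continuous in $p$ and in $\mu$ under
weak convergence. The scaling solution satisfies
\begin{equation}
\label{phi}
\phi(\gamma k)\phi(\bg k)-\phi(k)+\gamma\bg\,k\phi'(k)=0 .
\end{equation}
With $\chi(k)=\phi(k)-1+k^2/2$, this can be rewritten as
\begin{equation}
\label{omega}
\omega(k)\equiv[1-\phi(\gamma k)][1-\phi(\bg k)]
=\chi(k)-\chi(\gamma k)-\chi(\bg k)-\gamma\bg\,k\chi'(k).
\end{equation}
Thus $\int_0^\infty k^{-p-1}\omega\,dk=-\theta(p)\int_0^\infty k^{-p-1}\chi\,dk$
for $2<p<3$. Since $\chi\simeq k^3/3$ at small $k$, the last integral
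diverges as $1/[3(3-p)]$ when $p\to3$. Consequently,
\begin{equation}
\label{J}
\int_0^\infty\frac{\omega(k)}{k^4}\,dk=\frac s3,\qquad
J\equiv J_3(P_*)=\frac{4s}{\pi}.
\end{equation}

The key to the low order moments is the product
\begin{equation}
\label{F}
F(u)=\prod_i\phi(u_i).
\end{equation}
It is an analog of the multiplicative martingales of branching processes
\cite{mck}. By (\ref{phi}), it would be conserved on average if every
particle collided only with particles at rest. To quantify the error, put
$\psi=\ln\phi$, so that $\psi'(x)=-x/(1+|x|)$ and
$\psi''(x)=-(1+|x|)^{-2}$. The function $z\mapsto\psi(\sqrt z)$ is convex,
vanishes at zero, and has slope $-1/2$ there. It is therefore superadditive, and
\begin{equation}
\label{sand}
e^{-|u|^2/2}\le F(u)\le\phi(|u|).
\end{equation}
A collision multiplies $F$ by $e^{\Delta(u_i,u_j)}$, where
\[
\Delta(x,y)=\psi(\gamma x+\bg y)+\psi(\bg x+\gamma y)-\psi(x)-\psi(y).
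\]
Equation (\ref{phi}) states that $e^{\Delta(x,0)}=1-\gamma\bg\,x\psi'(x)$.
The drift in (\ref{gen}) thus supplies exactly the subtractions in
(\ref{B}), and
\begin{equation}
\label{LF}
\cL F=F\,B[e^\Delta].
\end{equation}

We first bound (\ref{LF}) in an arbitrary state. Let $G=e^\Delta$. Both
$\psi'$ and $\psi''$ are bounded and Lipschitz, so the gradient of
$G_{12}=e^\Delta(\Delta_{12}+\Delta_1\Delta_2)$ is $O(e^\Delta)$ almost
everywhere. Moreover, $|\Delta_1|,|\Delta_2|\le2$ and
$e^{\Delta(x,0)}\le1+|x|$. For pairs with $\min(|u_i|,|u_j|)\le1$ we may
therefore use the first bound in (\ref{lip}) with $\ell=C(1+|u|)$. For
$|x|,|y|>1$, performing the integrals in (\ref{Gt}) gives
$\tilde G=G+O(|xy|)$, and $|xy|\le x^2|y|$. Altogether,
\[
|\cL F|\le CN^{-1/2}|u|^3(1+|u|)\,\phi(|u|)
+\frac1N\sum_{|u_i|,|u_j|>1}F(u^{ij}).
\]
Suppose that $n$ velocities exceed one in modulus. The last sum is at most
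$n^2\phi(1)^{n-2}\le C$, and it is empty when $|u|\le1$. If $\gamma\ne1/2$,
it is also at most $|u|^4\phi(|2\gamma-1||u|)$, because $n\le|u|^2$ and
$|u^{ij}|\ge|2\gamma-1||u|$. Hence
\begin{equation}
\label{LFb}
\sqrt N\,|\cL F|\le
\begin{cases}
C\min(|u|^3,1)&\text{for all }\gamma,\\
C|u|^3e^{-c|u|}&\text{for }\gamma\ne1/2 .
\end{cases}
\end{equation}

When all velocities are small we can say more. We have
$\psi(x)=-x^2/2+|x|^3/3+\cdots$, and the third derivative of the remainder
is $O(|x|)$. Let $\Delta^*$ be $\Delta$ with $\psi$ replaced by $|x|^3/3$. Then
\[
(e^\Delta-\Delta^*)_{12}=(\Delta-\Delta^*)_{12}
+(e^\Delta-1)\Delta_{12}+e^\Delta\Delta_1\Delta_2 .
\]
For $m\le1$, each term has Lipschitz constant $O(m)$ on $[-m,m]^2$. Since
$B[\Delta^*]=B_3/3$, Eq.~(\ref{lip}) yields
\begin{equation}
\label{LFa}
\sqrt N\,\cL F=\tfrac13|u|^3F\,[J_3(\mu_u)+O(m)],\qquad
\ln F=-\tfrac12|u|^2[1+O(m)].
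\end{equation}

We now convert $F$ into a homogeneous function of degree $p<3$, with
$p\neq0,2$:
\begin{equation}
\label{hp}
h_p(u)=c_p\int_0^\infty\frac{dk}{k^{p+1}}\,\big[F(ku)-R_p(k|u|)\big],
\qquad c_p=\frac{2^{1+p/2}}{\Gamma(-p/2)}.
\end{equation}
Here $R_p(z)$ equals $0$ for $p<0$, equals $1$ for $0<p<2$, and equals
$1-z^2/2$ for $p>2$. Negative orders will be used only for $\gamma\ne1/2$.
Replacing $F$ by the left side of (\ref{sand}) turns $h_p$ into $|u|^p$.
Replacing it by the right side gives a finite positive multiple of $|u|^p$.
Thus $c|u|^p\le h_p\le C|u|^p$. By dominated convergence,
$h_p/|u|^p\to1$ whenever $m/|u|\to0$. As $\cL$ annihilates $1$ and $|u|^2$,
\[
\cL h_p(u)=c_p\int_0^\infty\frac{dk}{k^{p+1}}\,(\cL F)(ku).
\]
Equation (\ref{LFb}) therefore shows that in every state
\begin{equation}
\label{apriori}
|\cL h_p|\le CN^{-1/2}h_p,\qquad\text{and so}\qquad
\av{|u(t)|^p}\le C|u(0)|^pe^{Ct/\sqrt N}.
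\end{equation}
Next, take a sequence of states with $\mu_u\to P_*$ weakly. Both laws have
unit variance, so $x^2$ is uniformly integrable and $m/|u|\to0$. Equations
(\ref{J}), (\ref{LFb}) and (\ref{LFa}) give, by dominated convergence,
\begin{equation}
\label{limit}
\frac{\sqrt N\,\cL h_p}{|u|^p}\to
\frac{c_pJ}3\int_0^\infty k^{2-p}e^{-k^2/2}\,dk=\Psi(p).
\end{equation}

It remains to show that such states are typical. Let $T=(\ln N)^2$. We claim
that for every sequence of initial states,
\begin{equation}
\label{relax}
\mathrm{Prob}[u(T)=0]\to0,\qquad
\mu_{u(T)}\to P_*\ \text{ weakly, in probability}.
\end{equation}
This includes initial states in which one particle carries almost all the energy.

We first show that the energy spreads out. Take $|u(0)|=1$ and $2<r<3$, so
that $\theta(r)<0$. Equations (\ref{Up}) and (\ref{apriori}) and the
boundedness of $J_r$ give
\begin{equation}
\label{Ur}
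\av{U_r}\le e^{\theta(r)t}+CN^{1-r/2}\le C'N^{1-r/2},
\qquad T/2\le t\le T .
\end{equation}
For the same times and any $k>0$, Eqs.~(\ref{sand}) and (\ref{LFb}) give
\[
e^{-1/2}\,\mathrm{Prob}\big[\,|u(t)|\le1/k\,\big]\le\av{F(ku(t))}
\le\phi(k)+CT/\sqrt N .
\]
Since $\phi(k)\to0$ as $k\to\infty$, the quantity $1/|u(t)|$ is bounded in
probability as $N\to\infty$. So is
$\int|x|^rd\mu_{u(t)}=N^{r/2-1}U_r/|u|^r$. We restart the process at time
$T-t_1$, with $t_1=\frac14\ln N$, and rescale. It then suffices to prove
(\ref{relax}) with $t_1$ in place of $T$, for initial states with $|u|=1$
and $\int|x|^rd\mu_u\le K$, where $K$ is fixed.

For this step we adapt the Fourier contraction argument of kinetic theory
\cite{gtw,bc}. The empirical transform
$f_t(k)=N^{-1}\sum_j\exp[ik\sqrt N v_j(t)]$ has drift
$f_t(\gamma k)f_t(\bg k)-f_t(k)$. It makes jumps of size at most $4/N$, at a
total rate below $N/2$. Therefore
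\[
f_t(k)=e^{-t}f_0(k)+\int_0^tdt'\,e^{t'-t}f_{t'}(\gamma k)f_{t'}(\bg k)
+\zeta_t(k),\qquad \av{|\zeta_t(k)|^2}\le\frac4N .
\]
By (\ref{phi}), $\phi(ke^{-a_2t/2})$ solves the same equation without noise
and with initial value $\phi(k)$. The mean distance
$D_t(k)=\av{|f_t(k)-\phi(ke^{-a_2t/2})|}$ thus obeys
\[
D_t(k)\le e^{-t}D_0(k)
+\int_0^tdt'\,e^{t'-t}\big[D_{t'}(\gamma k)+D_{t'}(\bg k)\big]
+\frac2{\sqrt N}.
\]
The first two moments match initially, so $D_0(k)\le C_K|k|^r$. The function
$C_K|k|^re^{-a_rt}+2N^{-1/2}(2e^t-1)$ solves the corresponding equality, and
it bounds $D_t$ by Gronwall's lemma. In particular,
\[
D_{t_1}\big(ke^{a_2t_1/2}\big)\le C_K|k|^re^{\theta(r)t_1}+4N^{-1/4}\to0 .
\]
Hence the empirical law of the numbers $\sqrt N u_j(t_1)$ converges to $P_*$
in probability. Its variance is $|u(t_1)|^2$. By Fatou's lemma,
$(1-|u(t_1)|^2)_+\to0$ in probability, while $\av{|u(t_1)|^2}=1$. Thus
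$|u(t_1)|\to1$ in probability, which proves (\ref{relax}).

The initial states in (\ref{relax}) are arbitrary, so the convergence is
uniform in them. By the Markov property, the scaling form then persists at
all later times. For every weak neighborhood $\mathcal O$ of $P_*$,
\begin{equation}
\label{unif}
\sup_{v(0)}\ \sup_{t\ge T}\ 
\mathrm{Prob}\big[v(t)\ne0,\ \mu_{v(t)}\notin\mathcal O\big]\to0 .
\end{equation}

We can now compute the rates. Start again from $|u(0)|=1$. By (\ref{limit})
and (\ref{relax}), the differences
\[
\sqrt N\cL h_p-\Psi(p)h_p,\qquad |u|^p-h_p,\qquad
N^{p/2-1}U_p-\sigma_ph_p
\]
tend to zero in probability at time $T$. The third is considered only for
$p>0$, and it also uses the bound on $\int|x|^rd\mu_u$ with
$\max(p,2)<r<3$. Its constant is
$\sigma_p=\int|x|^pP_*\,dx=\frac2\pi\Gamma(\frac{p+1}2)\Gamma(\frac{3-p}2)$.
All three differences are uniformly integrable. For the first two, apply
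(\ref{apriori}) at an order slightly further from zero than $p$. For the
third, use in addition (\ref{Ur}) and
$N^{p/2-1}U_p\le(N^{r/2-1}U_r)^{p/r}$. So the three differences tend to zero
in mean, uniformly in the initial state.

Let $y(t)=\av{h_p(u(t))}$. By (\ref{apriori}), $y$ changes only by a factor
$1+o(1)$ over any time interval of length $T$. Conditioning on the state at
time $t-T$ and using homogeneity, we find
$\sqrt N\,\dot y=[\Psi(p)+o(1)]\,y$ for all $t\ge T$. The other two
differences are likewise $o(1)y$ in mean. Hence
\begin{align}
\label{norm}
\av{|u(t)|^p}&=[1+o(1)]\,h_p(u(0))\,
\exp\Big\{[\Psi(p)+o(1)]\,\frac t{\sqrt N}\Big\},\\
\label{Mp}
M_p(t)&=[1+o(1)]\,\sigma_pN^{-p/2}e^{-pa_2t/2}\av{|u(t)|^p},
\end{align}
uniformly in $t\ge T$ and in the initial state. This proves (\ref{low}) and
also gives the amplitude of each moment. The case $p=2$ is exact, with
$\Psi(2)=0$. For example, $\gamma=1/2$ gives $s=(1-\ln2)/4$ and
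\[
\lambda_N(1)=\frac14+\frac{\sqrt2\,(1-\ln2)+o(1)}{3\pi^{3/2}\sqrt N}.
\]

Equation (\ref{norm}) also determines how a single realization cools. Let
$\gamma\ne1/2$. We apply Markov's inequality and the Borel--Cantelli lemma
at integer times, with the two orders $\pm p$, where $0<p<1$. The energy
$|v|^2$ is monotone between these times. Almost surely, all limit points of
$\sqrt N\,t^{-1}\ln|u(t)|$ then lie between $-[\Psi(-p)+o(1)]/p$ and
$[\Psi(p)+o(1)]/p$. Letting $N\to\infty$ and then $p\to0$, we conclude that
the upper and lower limits of $-t^{-1}\ln|v(t)|^2$ are both
\begin{equation}
\label{typ}
a_2-\frac{2\Psi'(0)+o(1)}{\sqrt N}
=a_2+\frac{4\sqrt2\,s+o(1)}{3\sqrt{\pi N}} .
\end{equation}
A typical realization thus cools faster than the mean. The restriction on
$\gamma$ is needed, since for $\gamma=1/2$ the system comes to rest in
finite time when $N$ is a power of two \cite{cdsz}.

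The function $\Psi$ has a simple probabilistic meaning. Two integrations by
parts give, for $0<q<3/2$,
\begin{equation}
\label{levy}
\Psi(2q)=\int_0^\infty\big[(1+z)^q-1-qz\big]\,\nu(dz),\qquad
\nu(dz)=(2/\pi)^{3/2}s\,z^{-5/2}dz .
\end{equation}
Let $Z$ be the zero mean, pure jump L\'evy process with jump intensity
$\nu$, and let $\mathcal E$ solve
\begin{equation}
\label{sde}
d\mathcal E(\tau)=\mathcal E(\tau^-)\,dZ(\tau),\qquad \mathcal E(0)=1 .
\end{equation}
Then $\av{\mathcal E(\tau)^q}=e^{\tau\Psi(2q)}$. If the initial states
satisfy $m/|u|\to0$, Eq.~(\ref{norm}) shows that the moments of
$|u(\tau\sqrt N)|^2/|u(0)|^2$ have the same limits for $0<q<3/2$. By uniform
integrability, every subsequential limit law has these moments. Letting
$q\to0$ excludes an atom at zero, and the Mellin transform then fixes the
law. By (\ref{unif}), the condition $m/|u|\to0$ holds again in probability
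at each time $\tau\sqrt N$. The Markov property now shows that all finite
dimensional distributions of the rescaled energy converge to those of
(\ref{sde}). Intuitively, a jump occurs when a particle avoids collisions
long enough to hold a finite fraction of the energy. Stable fluctuations of
similar origin are known for branching random walks \cite{ikm} and for
semi-pushed fronts \cite{bhk,t}.

We turn to the vicinity of third order, where $\Psi$ has a pole. Let
$p=3+\xi N^{-1/4}$ with $\xi$ fixed, so that $N^{p-3}\to1$. The pole comes
from the single particle terms in (\ref{hp}), so we subtract them and define
\begin{equation}
\label{g}
g(u)=c_p\int_0^\infty\frac{dk}{k^{p+1}}
\Big\{F(ku)-1+\sum_i\big[1-\phi(ku_i)\big]\Big\}.
\end{equation}
Since $0\le1-\phi(x)\le x^2/2$, the expression in braces lies between zero
and $\min(k^2|u|^2/2,\,k^4|u|^4/8)$. Hence $0\le g\le C|u|^p$. Dominated
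convergence shows that $g/|u|^p\to1$ as $m/|u|\to0$, uniformly in large $N$.
If instead $m/|u|$ is bounded below, so is $U_p/|u|^p$. Therefore, in every state,
\begin{equation}
\label{comp}
|u|^p\le C(g+U_p).
\end{equation}

Equations (\ref{gen}) and (\ref{phi}) give
$\cL\sum_i\phi(u_i)=B[H]-\sum_i\omega(u_i)$, where
$H(x,y)=2\phi(\gamma x+\bg y)$. Thus
\[
\cL g=b_pU_p+c_p\int_0^\infty\frac{dk}{k^{p+1}}\,
\big(\cL F-B[H]\big)(ku),\qquad
b_p=c_p\int_0^\infty\frac{\omega(k)}{k^{p+1}}\,dk .
\]
By (\ref{J}), $b_p\to b=s\sqrt{2/\pi}$. To bound the remainder, take
$|u|=1$. The function $\phi$ has the same term $|x|^3/3$ as $\psi$, so the
argument for (\ref{LFa}) also applies to $B[H]$. The leading terms cancel,
and $(\cL F-B[H])(ku)=O(N^{-1/2}k^4)$ for $k\le1$. For $k\ge1$ we have
$|\cL F|\le CN^{-1/2}$. Since $\phi''$ is Lipschitz and bounded,
Eqs.~(\ref{Gt}) and (\ref{lip}) give
$|B[H](ku)|\le C\min(N^{-1/2}k^3,k^2)$. Splitting the integral at $k=1$ and
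$k=\sqrt N$ shows that the remainder is $O(N^{-1/2}\ln N)$. With
$V=N^{1/4}U_p$ and $w=g+V$, this estimate and (\ref{Up}) become
\begin{equation}
\label{two}
N^{1/4}\cL g=bV+o(1)w,\qquad
N^{1/4}\cL V=s\xi V+J_p(\mu_u)|u|^p+o(1)w ,
\end{equation}
uniformly in the state. In particular, $|\cL g|+|\cL V|\le CN^{-1/4}w$. So
over a time $T$, the averages of $g$ and $V$ change by only $o(1)w(u(0))$.

To close (\ref{two}) we show that, uniformly in the initial state,
\begin{equation}
\label{close}
\av{\big|J_p(\mu_u)|u|^p-Jg\big|}=o(1)\,w(u(0))\qquad\text{at time }T .
\end{equation}
Take $|u(0)|=1$, so that $w(u(0))\ge c$. Passing to subsequences, we may
assume that $w(u(0))$ either diverges or stays bounded. In the first case,
(\ref{comp}) bounds the left side by $C\av{g+U_p}\le C+o(1)w(u(0))$, which
is enough.

In the second case $m(u(0))\to0$, so $g(u(0))\to1$ and $h_1(u(0))\to1$.
Equation (\ref{norm}) gives $\av{|u(T)|}\to1$. Since $\av{|u(T)|^2}=1$, it
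follows that $|u(T)|\to1$ in probability. By (\ref{relax}), $g(u(T))\to1$
and $J_p(\mu_{u(T)})\to J$ in probability. The nonnegative variable
$g(u(T))$ also has mean tending to one, so it converges in mean, while
$\av{U_p}=N^{-1/4}\av V\to0$. Hence $g+U_p$ is uniformly integrable. By
(\ref{comp}), a multiple of it dominates the quantity averaged in
(\ref{close}), and that quantity tends to zero in probability. This proves
(\ref{close}).

Conditioning on the state at time $t-T$ as before, we obtain for all $t\ge T$
\begin{equation}
\label{matrix}
N^{1/4}\frac d{dt}\begin{pmatrix}\av g\\ \av V\end{pmatrix}
=\begin{pmatrix}0&b\\ J&s\xi\end{pmatrix}
\begin{pmatrix}\av g\\ \av V\end{pmatrix}+o(1)\av w .
\end{equation}
The larger eigenvalue is the positive root of $\Lambda^2=s\xi\Lambda+bJ$.
Since $bJ=2(2/\pi)^{3/2}s^2$, it is the function $\Lambda(\xi)$ in
(\ref{PsiLam}). Its left eigenvector $(J,\Lambda)$ is positive. Therefore
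$\av{Jg+\Lambda V}$ is comparable to $\av w$ and grows at the rate
$[\Lambda+o(1)]N^{-1/4}$. For fixed $N$ it is within time independent
factors of $\av{U_p}$, and (\ref{mid}) follows.

The crossover is an avoided crossing of the two branches $pa_2/2$ and $a_p$.
It matches the pole of $\Psi$ as $\xi\to-\infty$ and the slope $s$ of
$\theta$ as $\xi\to+\infty$. At its center,
\begin{equation}
\lambda_N(3)=a_3-\big[(32/\pi^3)^{1/4}s+o(1)\big]N^{-1/4}.
\end{equation}

These results extend to stochastic collisions, where $\gamma$ is drawn
afresh in each collision from a fixed law on $(0,1)$. We rescale with the
average of $a_2$, so that the generator is the average of (\ref{gen}). The
function $\phi$ does not depend on $\gamma$, and the evolution equations
above are linear in the generator. The upper bounds on the interaction terms
that we used for $p>0$ are uniform in $\gamma$, and the lower bound in
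(\ref{Bp}) survives averaging. Thus (\ref{low})--(\ref{high}), (\ref{unif})
and the limit (\ref{sde}) hold with $a_p$ and $s$ replaced by their
averages. For uniformly distributed $\gamma$, these are $a_p=(p-1)/(p+1)$
and $s=1/24$. The collision law enters $\Psi$ and $\Lambda$ only through the
single factor $s$.

In conclusion, we have found the multiscaling spectrum of a large finite
system of inelastic particles. As $N\to\infty$ the rates tend to $pa_2/2$
for $p\le3$ and to $a_p$ for $p\ge3$, so the long time and large size limits
commute at the level of exponents. The approach is slow. The correction is
of order $N^{-1/2}$ below third order, $N^{-1/4}$ at third order, and $1/N$
from fourth order on. At low orders the velocity distribution retains its
scaling shape, and multiscaling comes from fluctuations of the overall
velocity scale.

Several questions remain. For $3<p<4$ the two bounds in (\ref{high}) differ,
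and we have not determined the exact order of the correction. We have not
found the typical cooling rate for $\gamma=1/2$, where it depends on the
arithmetic of $N$. Finally, the product (\ref{F}) can be formed from the
scaling solution of any Maxwell model. It may give access to finite size
effects in mixtures and in higher dimensions, where the tail exponent
depends on the inelasticity \cite{bk2,eb}.

\end{document}
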